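\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sgen}[1]{\langle #1 \rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pl}{\partial}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\sh}{sh}
\def\qed{\hfill $\Box$}

\title{Coloured and directed designs with arbitrary blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

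\begin{document}

\maketitle

\begin{abstract}
We extend Keevash's decomposition theorem for labelled complexes to systems that need not be elementary. We also show that the divisibility conditions in his theorems on directed designs are insufficient, already for a simple $3$-digraph with six arcs, and that correct conditions are obtained by ordering the vertices. As an application, for every finite family of edge-coloured directed multi-hypergraphs, we determine which large complete ones it decomposes.
\end{abstract}

\section{Introduction}

What can prevent a large complete structure from being decomposed into copies of a fixed small one? For graphs, Wilson \cite{W} showed that the only obstructions come from counting edges and degrees. Lamken and Wilson \cite{LW} treated families of edge-coloured digraphs that are simple, meaning that any two vertices span at most one arc, and Draganova, Mutoh and Wilson \cite{DMW} allowed several edges of different colours on a pair. For hypergraphs, the existence of designs was proved by Keevash \cite{K1}, and Wilson's theorem was extended by Glock, K\"uhn, Lo and Osthus \cite{GKLO}.

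The most general results that we know are those of Keevash \cite{K2,K3}, in which a vector $G$ is to be written as a sum of `molecules', each made of `atoms'. The main theorem \cite[Theorem 4.18]{K3} states that this is possible if $G$ is regular, extendable and in the lattice generated by the molecules, provided that the system is \emph{elementary}, i.e.\ its atoms are linearly independent. A description of the lattice by degrees \cite[Lemma 4.13]{K3} then yields explicit criteria for coloured and directed hypergraphs \cite[Theorems 6.6, 6.10 and 7.4]{K3}. The elementary hypothesis is the reason that these are restricted to simple, or more generally `canonical', blocks.

We improve both halves of this theory.

First, we show in Proposition \ref{parity} that the three criteria just mentioned are false as stated, because the degrees do not describe the lattice. Theorem \ref{lattice} gives a correct local description, valid for every system: one orders the vertices and records the order pattern of each edge that is counted.

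Secondly, our main result, Theorem \ref{main}, is a decomposition theorem for arbitrary systems. Linear relations among atoms are now allowed, and they enlarge the lattice whenever they can be applied in many places. For elementary systems we recover \cite[Theorem 4.18]{K3}, with the permitted error in regularity increased from $\omega^{2^{1000q^3}}$ to $\omega^{2^{r+2}}$. There are two small differences: we lose a constant factor in the lower bound on $\omega$, and we allow a molecule to be repeated, which matters only if $G$ has repeated atoms. From these two results we deduce Theorem \ref{complete}, a necessary and sufficient condition for decomposing a large complete coloured $r$-digraph, with no hypothesis on the blocks.

We use the main theorem of \cite{K2} only when its symmetry group is trivial (Theorem \ref{basic}). In that case its description of the lattice is correct, as we prove below.

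Several of our ideas have precedents. Hofman and R\'o\.zycki \cite{HR} gave a local description of the lattice for undirected weighted hypergraphs. They noted that directed hypergraphs need a refinement, and mentioned ordering the vertices as one option, without obtaining a characterisation. For related results on permutation modules over infinite homogeneous structures, where orders also play a role, see \cite{Ev,GHL,YBK}. Restricting attention to `useful' blocks comes from \cite{LW,DMW}, and the use of octahedra from Graver and Jurkat \cite{GJ} and Wilson \cite{W4}. Bounded integral solutions and random greedy algorithms are used as in \cite{K1,K2}, and regularity boosting as in \cite{GKLO}. We also use the method of acyclic models \cite{EM} and Gromov's averaging of random cones \cite{Gr}.

We begin with complete digraphs in section \ref{sec:di}, and state the general results in section \ref{sec:theory}. The proofs occupy sections \ref{sec:lat} to \ref{sec:complete}, and section \ref{sec:end} contains some open questions. Throughout we fix $q>r\ge2$ and, as in \cite{K3},
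\[ h=2^{50q^3} \quad\text{and}\quad \delta=2^{-10^3q^5}. \]

\section{Directed hypergraphs, parity, tilings} \label{sec:di}

\begin{defn}
An \emph{arc} on a set $V$ is an injection $[r]\to V$. A \emph{coloured $r$-digraph} $G$ assigns to each arc a vector in $\mb{N}^D$, giving its multiplicity in each of $D$ colours. If $D=1$ we omit `coloured'. We call $G$ \emph{simple} if each $r$-set carries at most one arc in total. For $\lambda\in\mb{N}^D$, the complete object $\lambda KD^r_n$ assigns $\lambda$ to every arc on $[n]$.

If $H$ has vertex set $[q]$ then each injection $\phi:[q]\to V$ defines a copy $\phi H$. For a family $\mc{H}$, an \emph{$\mc{H}$-decomposition} of $G$ expresses $G$ as a sum of copies of members of $\mc{H}$.
\end{defn}

The degree vector of an injection $\psi:[i]\to V$ in an $r$-digraph $G$ lists, for each injection $\pi:[i]\to[r]$, the number of arcs $a$ with $a\pi=\psi$. In \cite{K3}, $G$ is called \emph{$H$-divisible} if, for $0\le i\le r$, each of these is an integer combination of degree vectors of injections $[i]\to[q]$ in $H$. Theorem 6.6 of \cite{K3}, a case of Theorems 6.10 and 7.4 there, asserts that if $H$ is simple, $n$ is large and $KD^r_n$ is $H$-divisible, then $KD^r_n$ has an $H$-decomposition.

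\begin{prop} \label{parity}
Let $H$ be the simple $3$-digraph on twelve vertices with arcs
\[ (a,b,u_1),\ (b,a,u_2),\quad (c,d,u_3),\ (d,c,u_4),\quad (e,f,u_5),\ (e,f,u_6). \]
Then $KD^3_n$ is $H$-divisible for all $n$. If $n\equiv3 \pmod 4$ then it is not an integer combination of copies of $H$, and so has no $H$-decomposition.
\end{prop}

\nib{Proof.}
The condition for $i=0$ is $6\mid n(n-1)(n-2)$. For $i\ge1$, each degree vector of $KD^3_n$ is a multiple of the all-one vector. In $H$ we obtain the all-one vector as follows. For $i=1$, add the degree vectors of $a$ and $u_1$. For $i=2$, add those of $(a,b)$, $(a,u_1)$, $(u_1,a)$, $(b,u_1)$ and $(u_1,b)$. For $i=3$, add those of the six orderings of $\{a,b,u_1\}$.

Now count arcs $(x,y,z)$ with $x<y$. Any copy of $H$ on $[n]$ has two or four of them. However, $KD^3_n$ has $\binom n2(n-2)$, which is odd if $n\equiv3\pmod4$. \qed

\medskip

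This obstruction uses the order on $[n]$, although the problem does not mention it. We therefore build the order into the degrees.

\begin{defn} \label{def:ord}
For an $r$-set $e$ of integers, let $\iota_e:[r]\to e$ be increasing. Let $W$ be a function from the $r$-subsets of $[n]$ to an abelian group. The \emph{ordered degree} $W\sgen{S}$ of an $i$-set $S$ is the vector with coordinates
\[ W\sgen{S}_I=\sum\{W_e:\iota_e(I)=S\}, \qquad I\in\tbinom{[r]}{i}. \]
We regard a coloured $r$-digraph $G$ as such a function, where $G_e=\iota_e^{-1}G[e]$ is the restriction of $G$ to $e$, relabelled to have vertex set $[r]$. We say $G$ is \emph{order-divisible} by $H$ if each $G\sgen{S}$ with $|S|\le r$ is an integer combination of the vectors $(\sigma H)\sgen{S'}$ with $\sigma\in S_q$ and $|S'|=|S|$.
\end{defn}

Order-divisibility is clearly necessary for a decomposition. For blocks that are not simple it is still not sufficient.

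\begin{eg} \label{five}
Let $r=2$ and regard an edge as a pair of opposite arcs. Let $H$ be the vertex-disjoint union of a triangle with edges of multiplicity $2$ and three edges of multiplicity $3$. If $6\mid n$ then $5K_n$ is order-divisible by $H$. Indeed, $15\mid5\binom n2$, the ordered vertex degrees $(3,0)$, $(4,0)$, $(0,3)$, $(0,4)$ generate $\mb{Z}^2$, and $\gcd(2,3)=1$. However, a decomposition must cover every pair as $5=2+3$. Its triangles would form a Steiner Triple System, which is impossible for even $n$.
\end{eg}

Thus we must also consider how a single $r$-set can be covered.

\begin{defn} \label{def:useful}
Let $\mc{H}$ be a finite family of nonzero coloured $r$-digraphs on $[q]$ and $0\ne\lambda\in\mb{N}^D$. Let $T$ be the set of all nonzero $(\sigma H)_e$, where $H\in\mc{H}$, $\sigma\in S_q$ and $e\in\binom{[q]}r$. For a copy $H'$ of a member of $\mc{H}$, let $\widehat{H'}_e\in\mb{Z}^T$ be the basis vector indexed by $H'_e$, or zero if $H'_e=0$. Define $N_H\in\mb{N}^T$ by letting $N_H(t)$ be the number of injections $\theta:[r]\to[q]$ with $H[\im\theta]=\theta t$.

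A \emph{tiling} is a vector $x\in\mb{N}^T$ with $\sum_t x_t t=\lambda KD^r_r$. Consider the equation
\begin{equation} \label{frac}
\sum_{H\in\mc{H}}p_HN_H=\sum_x w_x\,x,
\end{equation}
where all $p_H\ge0$ and $w$ is a probability distribution on the finite set of tilings. We call $H$ or $x$ \emph{useful} if it has positive weight in some solution.

For $0\le i\le r$, let $\Lambda_i\le(\mb{Z}^T)^{\binom{[r]}i}$ be generated by
\begin{enumerate}
\item the vectors $\widehat{\sigma H}\sgen{S}$ with $H$ useful, $\sigma\in S_q$ and $S\in\binom{[q]}i$, and
\item the vectors in which one coordinate is a difference of two useful tilings and the rest are zero.
\end{enumerate}
\end{defn}

None of these objects depends on $n$. Together they give a complete answer for large $n$.

\begin{theo} \label{complete}
Let $\mc{H}$ and $\lambda$ be as in Definition \ref{def:useful} and $n>n_0(\mc{H},\lambda)$. Then $\lambda KD^r_n$ has an $\mc{H}$-decomposition iff there is a useful tiling $x$, and the constant function $X^0$ with value $x$ on the $r$-subsets of $[n]$ satisfies
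\begin{equation} \label{cond}
X^0\sgen{S}\in\Lambda_{|S|}\quad\text{for all } S\sub[n] \text{ with } |S|\le r.
\end{equation}
Condition \eqref{cond} does not depend on the choice of $x$, and is eventually periodic in $n$.
\end{theo}

In two cases the tilings can be ignored. The first corrects \cite[Theorem 6.6]{K3}.

\begin{cor} \label{cor}
Let $H$ be a nonzero $r$-digraph on $[q]$ and $\lambda\ge1$. Suppose that $H$ is simple or that $\lambda>\lambda_0(H)$. Then for $n>n_0(H,\lambda)$ there is an $H$-decomposition of $\lambda KD^r_n$ iff it is order-divisible by $H$.
\end{cor}

\section{General theory} \label{sec:theory}

Our setting is that of \cite[section 4]{K3}, in a condensed notation. We write $V=[n]$, and $\be_x$ for the basis vector indexed by $x$. Partial maps are composed wherever possible, so $f\theta$ has domain $\theta^{-1}(\Dom f)$. We write $g\sub f$ if $g$ is a restriction of $f$, and $|f|=|\Dom f|$.

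\subsection{Labelled complexes}

Fix $\Sigma\le S_q$. Let $\Sigma^\le$ be the set of restrictions of elements of $\Sigma$, and $\Sigma_s=\{\theta\in\Sigma^\le:|\theta|=s\}$.

\begin{defn}
A \emph{complex} $\Phi$ on $V$ is a set of injections from subsets of $[q]$ to $V$, called \emph{faces}, that is closed under restriction and uses every vertex. We write $\Phi_B$ for the set of faces with domain $B$, and $\Phi_s$ for the set of faces of size $s$. We call $\Phi$ \emph{adapted} if it contains the \emph{orbit} $\{f\sigma:\sigma\in\Sigma\}$ of each face $f$.

A \emph{template of rank $k$} is a complex $\Gamma$ whose vertices form $q$ disjoint classes of size at most $k$, where every face sends each $b$ in its domain into class $b$. An \emph{embedding} of $\Gamma$ is an injection $\chi:V(\Gamma)\to V$ with $\chi\zeta\in\Phi$ for all $\zeta\in\Gamma$. We call $\Phi$ \emph{$(\omega,k)$-extendable} if, for every such $\Gamma$ and $F\sub V(\Gamma)$, each embedding of the induced template $\Gamma[F]$ extends to at least $\omega n^{|V(\Gamma)\sm F|}$ embeddings of $\Gamma$.
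\end{defn}

\begin{defn}
A \emph{system} $\gamma$ of uniformity $s$ consists of a finite nonempty set $\mc{A}$ of \emph{patterns} and vectors $\gamma^A_\theta\in\mb{Z}^D$ for $A\in\mc{A}$ and $\theta\in\Sigma_s$. For a map $\phi$ with domain $B\sub[q]$ we let
\[ \gamma^A(\phi)=\sum_{\theta\in\Sigma_s:\ \im\theta\sub B}\gamma^A_\theta\otimes\be_{\phi\theta}. \]
For adapted $\Phi$, the vectors $\gamma^A(\phi)\in(\mb{Z}^D)^{\Phi_s}$ with $\phi\in\Phi_q$ are the \emph{molecules}, and $\sgen{\gamma(\Phi)}$ is their integer span. A \emph{decomposition} of $G$ expresses $G$ as a sum of molecules, with repetition allowed.
\end{defn}

The uniformity is $r$ unless we say otherwise. To encode coloured $r$-digraphs, suppose that faces with the same image lie in the same orbit. This holds for the complete complex with $\Sigma=S_q$, and for the partite complexes in \cite{K3}. For $\psi\in\Phi_B$, let $G_\psi\in\mb{Z}^{Dr!}$ list the multiplicities in $G$ of the arcs $\psi\iota_B\tau$ with $\tau\in S_r$. Define $\gamma^H_\theta$ from $H$ in the same way. Then $\gamma^H(\phi)$ encodes $\phi H$.

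\subsection{Lattices}

\begin{defn} \label{def:flag}
A \emph{flag on $B\sub[q]$} is a pair $(o,f)$, where $o$ is a linear order on $B$, and $f\in\Phi$ has $\Dom f\sub B$ and is increasing for $o$. If $\theta\in\Sigma^\le$ has image in $B$, we let $o\theta$ be the order pulled back to $\Dom\theta$, and $(o,f)\theta=(o\theta,f\theta)$.

For $J\in(\mb{Z}^D)^{\Phi_r}$ we define $J^\sharp$, with a coordinate for each flag $(o,f)$ on each $r$-set $B$, by
\[ J^\sharp_{(o,f)}=\sum\{J_\psi: f\sub\psi\in\Phi_B,\ \psi\text{ increasing for }o\}. \]
For a flag $\xi=(o,g)$ on $[q]$, let $\gamma^{A\sharp}(\xi)$ be the sum of $\gamma^A_\theta\otimes\be_{\xi\theta}$ over all $\theta\in\Sigma_r$ with $\Dom g\sub\im\theta$. We call $J$ \emph{order-divisible} if $J^\sharp$ is an integer combination of the vectors $\gamma^{A\sharp}(\xi)$.
\end{defn}

The vector $\gamma^{A\sharp}(o,g)$ only involves faces in the orbit of $g$, so this is a separate condition of bounded size for each orbit. If we forget the orders, remembering only the sets $B$, we obtain the condition of \cite[Definition 4.12]{K3}.

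\begin{theo} \label{lattice}
Let $\gamma$ be any system and $\Phi$ be an adapted $(\omega,2^q+1)$-extendable complex on $[n]$, where $n>n_0(q)$ and $\omega\ge n^{-1/2}$. Then $J\in\sgen{\gamma(\Phi)}$ iff $J$ is order-divisible. If $\Sigma$ is trivial then the same holds with the orders forgotten.
\end{theo}

\subsection{Splittings and trades}

\begin{defn}
An \emph{atom} is a nonzero vector $\gamma^A(\psi)$ with $\psi\in\Phi_r$; it is supported on the orbit of $\psi$. Let $\At$ be the set of atoms. For $\phi\in\Phi_q$, let $\hat\gamma^A(\phi)\in\{0,1\}^{\At}$ be the indicator of the atoms $\gamma^A(\psi)$ with $\psi\sub\phi$. A \emph{splitting} of $G$ is a vector $X\in\mb{N}^{\At}$ with $\sum_aX_a\,a=G$.

We call $X$ \emph{$(c,\omega)$-regular} if there are weights $y_{A,\phi}\in[\omega n^{r-q},\omega^{-1}n^{r-q}]$, one for each $(A,\phi)$ with $\hat\gamma^A(\phi)\le X$, such that $\sum y_{A,\phi}\hat\gamma^A(\phi)=(1\pm c)X$ coordinatewise.

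We call $X$ \emph{$(\omega,h)$-extendable} if, for every $A\in\mc{A}$, template $\Gamma$ of rank $h$ and $F\sub V(\Gamma)$, each embedding of $\Gamma[F]$ extends to at least $\omega n^{|V(\Gamma)\sm F|}$ embeddings $\chi$ of $\Gamma$ with the following property: for every $\zeta\in\Gamma_r\sm\Gamma[F]$, the vector $\gamma^A(\chi\zeta)$ is zero or an atom in the support of $X$.
\end{defn}

If $\gamma$ is elementary then $G$ has at most one splitting, and these are the regularity and extendability hypotheses of \cite[Theorem 4.18]{K3}. In general, splittings differ by local relations, which we now name.

\begin{defn}
For $B\in\binom{[q]}r$, let $T_B$ be the set of nonzero vectors $\gamma^A(\theta)$ with $A\in\mc{A}$, $\theta\in\Sigma_r$ and $\im\theta=B$. We call these \emph{types}. For $t=\gamma^A(\theta)\in T_B$ and an injection $\psi$ with domain $B$, write $\psi t=\gamma^A(\psi\theta)$. If $\psi\in\Phi_B$ then $t\mapsto\psi t$ is a bijection from $T_B$ to the atoms on the orbit of $\psi$.

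A \emph{trade} on $B$ is a vector $\kappa\in\mb{Z}^{T_B}$ with $\sum_t\kappa_t\,t=0$. We write $\psi\kappa=\sum_t\kappa_t\be_{\psi t}\in\mb{Z}^{\At}$. For a set $\mc{K}$ of trades, let $L_{\mc{K}}\le\mb{Z}^{\At}$ be generated by all $\hat\gamma^A(\phi)$ and all $\psi\kappa$ with $\kappa\in\mc{K}$.

Given $\psi\in\Phi_B$, an injection $u:B\to V\sm\im\psi$ and $S\sub B$, let $\psi^S$ agree with $u$ on $S$ and with $\psi$ elsewhere. We call $\kappa$ \emph{$\omega$-abundant} in $X$ if, for each $\psi\in\Phi_B$ and $\epsilon=\pm1$, there are at least $\omega n^r$ choices of $u$ such that
\[ \psi^S\in\Phi\quad\text{and}\quad X+\epsilon(-1)^{|S|}\psi^S\kappa\ge0\qquad\text{for all }\es\ne S\sub B. \]
\end{defn}

Thus abundance asks for many octahedra on each face in which the trade can be made at all the other faces, with alternating signs.

Membership of $L_{\mc{K}}$ is decided by Theorem \ref{lattice}. Indeed, the map
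\begin{equation} \label{embed}
\be_{\psi t}\mapsto\sum_{\theta\in\Sigma_r:\ \im\theta=B}\be_{\theta^{-1}t}\otimes\be_{\psi\theta}\qquad(t\in T_B,\ \psi\in\Phi_B)
\end{equation}
is well-defined and injective on $\mb{Z}^{\At}$, and sends the vectors $\hat\gamma^A(\phi)$ and $(\phi|_B)\kappa$ to the molecules of a system. In an extendable complex every $\psi\in\Phi_B$ is some $\phi|_B$.

\subsection{The decomposition theorem}

\begin{theo} \label{main}
For any system $\gamma$ and finite set $\mc{K}$ of trades there is $C$ such that the following holds when $Cn^{-\delta}\le\omega\le1/C$ and $c\le\omega^{2^{r+2}}$. Let $\Phi$ be an adapted complex on $[n]$. Suppose $G$ has a $(c,\omega)$-regular $(\omega,h)$-extendable splitting $X$ in which every $\kappa\in\mc{K}$ is $\omega$-abundant. If $X\in L_{\mc{K}}$ then $G$ has a decomposition.

In particular, if $\mc{K}$ generates all trades, then $G$ has a decomposition iff it is order-divisible.
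\end{theo}

The last sentence follows from the rest and Theorem \ref{lattice}, as in that case $L_{\mc{K}}$ is the preimage of $\sgen{\gamma(\Phi)}$ in $\mb{Z}^{\At}$. It applies with $\mc{K}=\es$ when $\gamma$ is elementary, and so supplies the correct divisibility condition for \cite[Theorems 6.10 and 7.4]{K3}. More generally, the condition $X\in L_{\mc{K}}$ is necessary whenever all splittings of $G$ are congruent modulo the trades in $\mc{K}$.

Abundance cannot be omitted. In Example \ref{five} the unique splitting is regular and extendable, and $G$ is order-divisible, but there is no decomposition.

We call a system \emph{basic} if $\Sigma$ is trivial and each $\gamma^A_\theta$ is zero or a standard basis vector. Basic systems are elementary, and we identify a sum of their atoms with its unique splitting. We will use the following special case of \cite[Theorem 3.1]{K2}, which is also \cite[Theorem 4.18]{K3}.

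\begin{theo}[Keevash] \label{basic}
For any basic system $\gamma$ there are $\omega_0>0$ and $n_0$ such that the following holds for $n>n_0$ and $n^{-\delta}<\omega<\omega_0$. If $\Phi$ is a complex on $[n]$ and $Z\in\sgen{\gamma(\Phi)}$ is a $(0,\omega)$-regular $(\omega,h)$-extendable sum of atoms, then $Z$ has a decomposition.
\end{theo}

\section{Cones and lattices} \label{sec:lat}

In this section we prove Theorem \ref{lattice}. Let $z$ be a vector indexed by maps with domain $B$, which need not be injective. For $\theta\in\Sigma^\le$ with image in $B$ we write $z\theta=\sum_\phi z_\phi\be_{\phi\theta}$. The \emph{marginal} of $z$ on $S\sub B$ is $z|_S=z\,\mathrm{id}_S$. If $\Delta$ is a nonempty downset of subsets of $[q]$, we call $(z_S:S\in\Delta)$ \emph{compatible} if $z_B|_S=z_S$ whenever $S\sub B\in\Delta$.

Let $\mu_\Delta(S)=\sum_{S\sub U\in\Delta}(-1)^{|U\sm S|}$. For any $B\in\Delta$ and any function $F$ we have
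\begin{equation} \label{mob}
\sum_{S\in\Delta}\mu_\Delta(S)F(S\cap B)=\sum_{U\in\Delta}\sum_{S\sub U}(-1)^{|U\sm S|}F(S\cap B)=F(B),
\end{equation}
by M\"obius inversion, as the inner sum vanishes unless $U\sub B$. The \emph{cone} over a compatible family, with apex a map $u$ on $[q]$, is $\sum_{S\in\Delta}\mu_\Delta(S)\,z_S\otimes u|_{[q]\sm S}$. By \eqref{mob}, its marginal on each $B\in\Delta$ is $z_B$.

A single cone need not be supported on $\Phi$, so we iterate the construction. For $S\sub[q]$, let $\Gamma_S$ be the following template of rank $2^{|S|}+1$. Its vertices are $(b,*)$ for $b\in S$, and $(b,U)$ for $b\in[q]$ and $U\sub S$. A partial map $b\mapsto(b,x_b)$ is a face if the sets $x_b\ne*$ form a chain, and each of them contains every $b'$ with $x_{b'}=*$. Let $*_S$ be the face $b\mapsto(b,*)$ on $S$, and let $u_S$ be the face $b\mapsto(b,S)$ on $[q]$. Note that every face disjoint from $u_S$ is a restriction of $*_S$ or belongs to some $\Gamma_U$ with $U\subsetneq S$.

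We claim that there are integer vectors $\varepsilon_S$ supported on $(\Gamma_S)_q$ with
\[ \varepsilon_S|_S=\be_{*_S}\qquad\text{and}\qquad\varepsilon_S|_B=\varepsilon_{S\cap B}|_B\ \text{ for all }B\sub[q]. \]
Indeed, let $\Delta=\{S\}\cup\{B:S\not\sub B\}$. By induction on $|S|$, the vectors $z_S=\be_{*_S}$ and $z_B=\varepsilon_{S\cap B}|_B$ for $S\not\sub B$ are compatible. We let $\varepsilon_S$ be their cone with apex $u_S$.

Now suppose we have chosen a map $u_f:[q]\to V$ for each $f$ in some set of faces of $\Phi$ closed under restriction. For such $f$ with domain $S$, define $\chi_f$ on $V(\Gamma_S)$ by $(b,*)\mapsto f(b)$ and $(b,U)\mapsto u_{f|_U}(b)$. Let $P(f)$ be the image of $\varepsilon_S$ under $\chi_f$. Then $\|P(f)\|_1=O(1)$ and
\begin{equation} \label{P}
P(f)|_{\Dom f}=\be_f,\qquad P(f)|_B=P(f|_{B\cap\Dom f})|_B.
\end{equation}
If $\chi_f$ is an embedding then $P(f)$ is supported on $\Phi_q$. Moreover, if $\Phi$ is $(\omega,2^{|S|}+1)$-extendable then the following holds.
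\begin{itemize}
\item[$(\dagger)$] If $\chi_g$ is an embedding for all $g\subsetneq f$, and $\chi_f$ is injective outside $u_S$, then at least $\omega n^q$ choices of $u_f$ make $\chi_f$ an embedding.
\end{itemize}

\begin{lemma} \label{fill}
Let $\Phi$ be as in Theorem \ref{lattice}. Suppose that $z_S\in\mb{Z}^{\Phi_S}$, for $S\in\Delta$, are compatible and have $\ell_1$-norms $O_q(1)$. Then they are marginals of some $z\in\mb{Z}^{\Phi_q}$ with $\|z\|_1=O_q(1)$.
\end{lemma}

\nib{Proof.}
Consider the $O_q(1)$ restrictions $f$ of faces in the supports, in order of size. Choose each $u_f$ by $(\dagger)$, avoiding the vertices of the supports and all vertices chosen earlier. This excludes only $O_q(n^{q-1})$ choices, so we can make every $\chi_f$ an embedding. Extend $P$ linearly and let $z=\sum_S\mu_\Delta(S)P(z_S)$. For $B\in\Delta$, by \eqref{P} and \eqref{mob} we have $z|_B=\sum_S\mu_\Delta(S)P(z_{S\cap B})|_B=P(z_B)|_B=z_B$. \qed

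\medskip

\nib{Proof of Theorem \ref{lattice}.}
For a face $\phi$, let $o_\phi$ be the order for which it is increasing. If $\phi\in\Phi_q$ then $\gamma^A(\phi)^\sharp=\sum_{g\sub\phi}\gamma^{A\sharp}(o_\phi,g)$, so order-divisibility is necessary.

For the converse, we construct $E(\xi)\in\mb{Z}^{\Phi_B}$ of norm $O_q(1)$ for every flag $\xi$ on every $B$, such that
\begin{equation} \label{E}
E(o_\psi,\psi)=\be_\psi\ \text{ for }\psi\in\Phi_B,\qquad E(\xi\theta)=E(\xi)\theta\ \text{ for }\theta\in\Sigma^\le\text{ with }\im\theta\sub B.
\end{equation}
The first equation defines $E$ on the flags whose face has full domain, and the second holds for these. This includes the case $B=\es$. We treat the other flags by induction on $|B|$.

Call two flags equivalent if they are $\xi$ and $\xi\theta$, where $\xi$ is a flag on $\im\theta$. Choose a representative $\xi$, on $B$ say, of each class. The vectors $E(\xi\,\mathrm{id}_S)$ with $S\subsetneq B$ are compatible, so by Lemma \ref{fill} we can choose $E(\xi)$ with these marginals. Any equivalent flag is $\xi\theta$ for a \emph{unique} $\theta$, as $\theta$ must preserve the orders. We may therefore define $E(\xi\theta)=E(\xi)\theta$. If instead $\im\theta=S\subsetneq B$, then $E(\xi\theta)=E(\xi\,\mathrm{id}_S)\theta=E(\xi)\theta$ by induction. Thus \eqref{E} holds for representatives, and so for all flags by composition.

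In the free abelian group on flags, let $[o,f]=\sum_{g\sub f}(-1)^{|f|-|g|}(o,g)$. Then $(o,f)=\sum_{g\sub f}[o,g]$. Also $[o,f]\theta$ equals $[o\theta,f\theta]$ if $\Dom f\sub\im\theta$, and is zero otherwise. Hence if $J^\sharp=\sum k_{A,\xi}\gamma^{A\sharp}(\xi)$ with integers $k_{A,\xi}$, then
\[ \sum_\psi J_\psi\otimes(o_\psi,\psi)=\sum_{\xi'}J^\sharp_{\xi'}\otimes[\xi']=\sum_{A,\xi}k_{A,\xi}\sum_{\theta\in\Sigma_r}\gamma^A_\theta\otimes[\xi]\theta. \]
Applying $E$ gives $J=\sum_{A,\xi}k_{A,\xi}\sum_{\phi\in\Phi_q}(E[\xi])_\phi\,\gamma^A(\phi)\in\sgen{\gamma(\Phi)}$.

The orders were only needed for the uniqueness of $\theta$, which is automatic if $\Sigma$ is trivial. \qed

\section{Bounded solutions} \label{sec:bdd}

Next we show that small vectors in a lattice have small representations. From now on $n$ is large. Implicit constants may depend on $q$ and the fixed systems and trades, but not on $n$, $\omega$ or $\Phi$. We say `whp' for probability $1-\exp(-n^{\Omega(1)})$, and take union bounds over polynomially many such events without comment. We use two standard tools.

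\medskip

\nib{Rounding.} If every column of a real matrix $M$ has $\ell_1$-norm at most $t$, then the coordinates of any real vector $x$ can be rounded up or down to give an integer vector $x'$ with $\|M(x-x')\|_\infty\le2t$. This is the matrix form of the Beck--Fiala theorem \cite{BF}.

\medskip

\nib{Concentration.} Suppose that independent random choices are made for the $r$-subsets of $V$. Let $F$ be a set of $O(1)$ vertices and $1\le v=O(1)$. Let $Y$ be a sum over $v$-tuples outside $F$ of terms of size at most $b$, each depending only on the $r$-sets that meet the tuple and lie in its union with $F$. Then whp $Y=\mb{E}Y\pm bn^{v-1/3}$. This follows from the bounded differences inequality \cite{McD}, as for each $j\ge1$ there are $O(n^j)$ sets with $j$ vertices outside $F$, each with effect $O(bn^{v-j})$.

\begin{lemma} \label{inverse}
Let $\beta$ be a system of uniformity $s\le r$, and write $\pl y=\sum y_{A,\phi}\beta^A(\phi)$. Let $\Phi$ be adapted and $(\omega,2^s+1)$-extendable, where $K:=\omega^{-2^s}\le\sqrt n$.
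\begin{enumerate}
\item[(i)] If $J$ is in the real span of the molecules, then $J=\pl y$ for some $y\in\mb{R}^{\mc{A}\times\Phi_q}$ with $\|y\|_\infty=O(K\|J\|_\infty n^{s-q})$.
\item[(ii)] If $y\in\mb{R}^{\mc{A}\times\Phi_q}$ and $\pl y\in\sgen{\beta(\Phi)}$, then $\pl y=\pl z$ for some $z\in\mb{Z}^{\mc{A}\times\Phi_q}$ such that every marginal of every $z_A-y_A$ has entries $O(1)$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
We choose $u_f$ randomly for all faces $f$ with $|f|\le s$, in order of size. If $(\dagger)$ applies, we choose uniformly among the maps that make $\chi_f$ an embedding. Otherwise we choose uniformly from $V^{[q]}$. By induction, $\chi_f$ is an embedding whenever it is injective. Also, $\chi_f$ takes any given value with probability at most $Kn^{-q2^{|f|}}$. In particular, it fails to be an embedding with probability $O(K/n)$.

Let $|S|\le s$, $\zeta\in(\Gamma_S)_q$ and $\phi\in V^{[q]}$. There are $n^{q2^{|S|}+|S|-q}$ maps $\chi:V(\Gamma_S)\to V$ with $\chi\zeta=\phi$, and each can equal $\chi_f$ for at most one $f$. Thus
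\begin{equation} \label{smooth}
\sum_{f\in\Phi_S}\mb{E}|P(f)_\phi|=O(Kn^{|S|-q}).
\end{equation}
If $\phi$ is injective but not in $\Phi$, then only non-injective $\chi$ contribute, so the bound improves by a factor $O(1/n)$.

Let $\bar P(f)=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}P(f\sigma)\sigma^{-1}$. This satisfies \eqref{P} and $\bar P(f\sigma)=\bar P(f)\sigma$. Write $[f]=\sum_{g\sub f}(-1)^{|f|-|g|}\bar P(g)$. For $\theta\in\Sigma_s$ with domain $B$, and for $\psi\in\Phi_B$, we then have
\begin{equation} \label{graded}
[f]\theta=\begin{cases}[f\theta]|_B&\text{if }\Dom f\sub\im\theta,\\0&\text{otherwise,}\end{cases}\qquad\qquad\be_\psi=\sum_{f\sub\psi}[f]|_B.
\end{equation}

Consider the unordered degrees $J^\flat_{B,f}=\sum\{J_\psi:f\sub\psi\in\Phi_B\}$ for $|B|=s$, and $y^\flat_{A,g}=\sum_{\phi\supseteq g}y_{A,\phi}$ for $|g|\le s$. We have $(\pl y)^\flat=My^\flat$, where
\[ M\be_{A,g}=\sum_{\theta\in\Sigma_s:\ \Dom g\sub\im\theta}\beta^A_\theta\otimes\be_{\Dom\theta,\,g\theta}. \]
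The matrix $M$ is block diagonal, with one block for each orbit, and the blocks come from a finite list determined by $\beta$. We can therefore choose a block diagonal rational matrix $M^+$, with bounded entries and denominators, such that $MM^+M=M$. Define
\[ QJ=\sum_{A,g}(M^+J^\flat)_{A,g}\ \be_A\otimes[g]\ \in\mb{R}^{\mc{A}\times V^{[q]}}. \]
If $J$ is in the real span of the molecules then $J^\flat$ is in the image of $M$. So for every outcome of the random choices, \eqref{graded} gives
\[ \pl QJ=\sum_{B,f}(MM^+J^\flat)_{B,f}\otimes[f]|_B=\sum_{B,f}J^\flat_{B,f}\otimes[f]|_B=J. \]

For (i), note that $(M^+J^\flat)_{A,g}=O(\|J\|_\infty n^{s-|g|})$. Hence each $\be_A\otimes P(f)\sigma^{-1}$ occurs in $QJ$ with a non-random coefficient $O(\|J\|_\infty n^{s-|f|})$. By \eqref{smooth}, the entries of $\mb{E}QJ$ are $O(K\|J\|_\infty n^{s-q})$, with an extra factor $1/n$ at injections outside $\Phi$. Let $y^1$ be the restriction of $\mb{E}QJ$ to $\mc{A}\times\Phi_q$. Each coordinate of $\pl$ in $\Phi_s$ involves $O(n^{q-s})$ injective maps and $O(n^{q-s-1})$ other maps. So $\|J-\pl y^1\|_\infty=O(K\|J\|_\infty/n)\le\|J\|_\infty/2$. Repeating with $J-\pl y^1$ and summing a geometric series proves (i).

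For (ii), let $N$ be the kernel of $\pl$ on $\mb{R}^{\mc{A}\times\Phi_q}$. Let $N'$ be the span of its integer vectors of $\ell_1$-norm at most a large constant. We claim that $N'=N$. For $x\in\mc{A}\times\Phi_q$, let $v_x=\be_x-Q\pl\be_x$. Then $\pl v_x=0$, and $v_x$ has bounded $\ell_1$-norm and denominators. With probability $1-O(K/n)$ it is supported on $\mc{A}\times\Phi_q$, and then $v_x\in N'$. Any $w\in N$ equals $\sum_xw_xv_x$. Taking expectations, $w$ is within $\ell_1$-distance $O(K/n)\|w\|_1\le\|w\|_1/2$ of $N'$. Applying this to a shortest vector in each coset of $N'$ proves the claim.

Finally, take any integer $z^0$ with $\pl z^0=\pl y$. Write $y-z^0=\sum_j\alpha_jw^j$, where the $w^j\in N$ are integer vectors of bounded $\ell_1$-norm. Round the $\alpha_j$ to integers $\alpha'_j$, using the matrix whose column $j$ lists all marginals of all $w^j_A$. Then $z=z^0+\sum_j\alpha'_jw^j$ is as required. \qed

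\medskip

We call a list of $r$-sets \emph{$\eta$-bounded} if every $(r-1)$-set lies in at most $\eta n$ of its members. We apply this to $z\in\mb{Z}^{\Phi_B}$, where $|B|=r$, by listing each $\im\psi$ with multiplicity $|z_\psi|$. For $\phi\in\Phi_q$, we write $\phi*u$ for the cone with apex $u$ over the restrictions of $\phi$ of size less than $r$. It has the same marginals as $\be_\phi$ on all $(r-1)$-sets, and each of its faces agrees with $u$ outside a set of fewer than $r$ coordinates.

\begin{lemma} \label{sparse}
Let $\beta$ be a system of uniformity $r-1$, and let $\Phi$ be adapted and $(\omega,h)$-extendable with $\omega\ge n^{-\delta}$. Suppose $J\in\sgen{\beta(\Phi)}$ and $\|J\|_\infty\le\eta n$. Then $J=\pl z$ for some $z\in\mb{Z}^{\mc{A}\times\Phi_q}$ such that each $z_A|_B$ with $|B|=r$ is $O(\omega^{-2^{r-1}}\eta+n^{-1/h})$-bounded.
\end{lemma}

\nib{Proof.}
Take $y$ from Lemma \ref{inverse}(i), so $\|y\|_\infty=O(\omega^{-2^{r-1}}\eta n^{r-q})$. Round its positive and negative parts separately, changing their marginals on $(r-1)$-sets by $O(1)$. This gives an integer vector $Y$ whose marginals on $r$-sets are $O(\omega^{-2^{r-1}}\eta+1/n)$-bounded, such that $J'=J-\pl Y\in\sgen{\beta(\Phi)}$ has entries $O(1)$.

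Keep each $r$-subset of $V$ independently with probability $p=n^{-1/h}$. Let $\Phi'$ consist of the faces of $\Phi$ in whose image every $r$-set is kept. Then $\Phi'$ is adapted and contains all faces of $\Phi$ of size less than $r$. A template of rank $2^{r-1}+1$ has at most $m=\binom qr2^{r^2}$ faces of size $r$. So whp $\Phi'$ is $(\omega',2^{r-1}+1)$-extendable with $\omega'=\omega p^m/2$, and the kept sets are $2p$-bounded. By the choice of $h$ and $\delta$ we have $(\omega')^{-2^{r-1}}\le\sqrt n$.

By extendability of $\Phi'$, for each $\phi\in\Phi_q$ some $\phi*u$ is supported on $\Phi'$. As $\pl$ depends only on the marginals on $(r-1)$-sets, we deduce $J'\in\sgen{\beta(\Phi')}$. Lemma \ref{inverse}(i) in $\Phi'$ gives a real solution for $J'$ whose marginals on $r$-sets have entries $O(n^{-1/2})$. Part (ii) then gives an integer solution $z'$ for which these entries are $O(1)$. They are supported on kept sets, so $z=Y+z'$ is as required. \qed

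\begin{lemma} \label{greedy}
Let $e_1,\dots,e_N$ and $R$ be $\eta$-bounded lists of $r$-sets, and let $1\le v\le q$. Suppose that for each $i$ at least $\alpha n^v$ of the $v$-tuples of distinct vertices outside $e_i$ are declared valid. Call an $r$-set other than $e_i$ \emph{new} for such a tuple if it lies in the union of the tuple and $e_i$. If $\eta\ge n^{-1/2}$ and $\eta/\alpha^2$ is less than a small constant, then we can choose a valid tuple for each $i$ so that all their new sets are distinct, avoid $R$, and form an $O(\eta/\alpha)$-bounded list.
\end{lemma}

\nib{Proof.}
Choose the tuples in turn, uniformly among the valid ones whose new sets avoid $R$ and all earlier new sets. Stop if the new sets cease to be $C'\eta/\alpha$-bounded, where $C'$ is a large constant. Until then, at most $O(C'\eta/\alpha)n^v\le\alpha n^v/2$ tuples are excluded at any step.

Fix an $(r-1)$-set $f$. There are $O(\eta n^{r-j})$ indices $i$ with $|e_i\cap f|=j$. For each of them, the conditional probability that the tuple contains $f\sm e_i$ is $O(\alpha^{-1}n^{j+1-r})$. These bounds sum to $O(\eta n/\alpha)$, with a constant independent of $C'$, and each step creates $O(1)$ new sets. By the Chernoff bound, whp the process does not stop. \qed

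\section{Decompositions} \label{sec:main}

We now prove Theorem \ref{main}. We first label each copy of each atom by a random face in its orbit, which gives a basic system. We then restore divisibility by making a few trades and changing a few labels. Finally, we make the regularity exact and apply Theorem \ref{basic}.

Write $k=2^{r-1}\ge2$. We may assume $c=\omega^{8k}$, and we note that $c\ge n^{-1/h}$. Taking $C$ large ensures that $\omega$ is small and $n$ is large. Let $y$ be the weights given by regularity of $X$. Their upper bound implies $\|X\|_\infty=O(1/\omega)$.

\subsection{Breaking the symmetry}

A \emph{slot} is a pair $(t,\psi)$ with $t\in T_B$ and $\psi\in\Phi_B$ for some $B$. Let $\pi$ be the linear map $\be_{(t,\psi)}\mapsto\be_{\psi t}$. An atom on an orbit $O$ is the image of exactly $|O|$ slots.

We define a basic system $\rho$, whose colours are the types and whose patterns are the pairs $A'=(A,\sigma)\in\mc{A}\times\Sigma$. Let $t_{A'}(B)=\gamma^A(\sigma|_{\sigma^{-1}(B)})$, which is zero or in $T_B$, and set
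\[ \rho^{A'}(\phi)=\sum_{B:\ t_{A'}(B)\ne0}\be_{(t_{A'}(B),\,\phi|_B)}. \]
The atoms of $\rho$ are exactly the slots, and $\pi\rho^{A'}(\phi)=\hat\gamma^A(\phi\sigma)$. In this section $\pl$ refers to $\rho$, and $L=\sgen{\rho(\Phi)}$. It suffices to find a sum of $\rho$-molecules whose image under $\pi$ is a splitting of $G$.

A \emph{move} on $B$ is one of the following finitely many functions of $\psi\in\Phi_B$:
\begin{itemize}
\item $m(\psi)=\sum_t\kappa_t\be_{(t,\psi)}$, for a trade $\kappa\in\mc{K}$ on $B$;
\item $m(\psi)=\be_{(t,\psi)}-\be_{(\theta^{-1}t,\,\psi\theta)}$, for $t\in T_B$ and $\theta\in\Sigma_r$ with image $B$.
\end{itemize}
Adding $\pm m(\psi)$ to a vector $Z$ does not change $\sum_a(\pi Z)_a\,a$. Moves of the second kind generate the kernel of $\pi$, so $\pi^{-1}(L_{\mc{K}})$ is generated by $L$ and the vectors $m(\psi)$.

The \emph{shadow} $\sh W$ of a vector $W$ on slots has coordinates $\sum_{\psi\supseteq f}W_{(t,\psi)}$, one for each type $t$ and $f\in\Phi_{r-1}$. If $\sh W=0$ then the unordered degrees of $W$ vanish at all faces of size less than $r$. By the last sentence of Theorem \ref{lattice},
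\begin{equation} \label{null}
\text{every integer vector on slots with zero shadow belongs to }L.
\end{equation}

Define $\bar Z$ by sharing each $X_a$ equally among the slots of $a$, and let $\bar y_{(A,\sigma),\phi}=y_{A,\phi\sigma}/|\Sigma|$. For fixed $(A,\phi')$, as $\sigma$ varies, the molecules $\rho^{(A,\sigma)}(\phi'\sigma^{-1})$ use all slots of each atom of $\gamma^A(\phi')$ equally often. Hence $\pl\bar y=(1\pm c)\bar Z$.

We round $\bar Z$ at random. Fix a constant integer $m_0\ge1$ that is at least $\|\kappa\|_\infty$ for all $\kappa\in\mc{K}$. Independently for each atom $a$, on an orbit $O$ say, put $\max\{0,\lfloor(X_a-m_0)/|O|\rfloor\}$ copies on every slot of $a$, and put all its remaining copies on one uniformly random slot. That slot receives at least $\min\{X_a,m_0\}$ copies. The resulting vector $Z$ satisfies $\pi Z=X$, $\mb{E}Z=\bar Z$ and $\|Z-\bar Z\|_\infty=O(1)$. We claim that whp the following hold.
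\begin{enumerate}
\item[(Z1)] $\|\sh(Z-\bar Z)\|_\infty=O(n^{2/3})$.
\item[(Z2)] For each slot $\ell$ with $\bar Z_\ell>0$, summing over the $x=(A',\phi)$ with $\bar y_x>0$ whose molecule contains $\ell$,
\[ \sum_x\bar y_x\prod_{\ell'\in x,\ \ell'\ne\ell}Z_{\ell'}/\bar Z_{\ell'}=(1\pm c)\bar Z_\ell\pm O(\omega^{-1}n^{-1/3}). \]
\item[(Z3)] $Z$ is $(\Omega(\omega),h)$-extendable for $\rho$.
\item[(Z4)] For each move $m$ on $B$, $\psi\in\Phi_B$ and $\epsilon=\pm1$, there are $\Omega(\omega n^r)$ choices of $u$ such that $\psi^S\in\Phi$ and $Z+\epsilon(-1)^{|S|}m(\psi^S)\ge0$ for all $\es\ne S\sub B$.
\end{enumerate}
By concentration it suffices to consider expectations. This is immediate for (Z1). For (Z2), the factors in each product are independent and bounded, with mean $1$. For (Z3) with $A'=(A,\sigma)$, relabel the template by $\sigma$ and use extendability of $X$ for $A$. Each extension obtained has all its required slots in $Z$ with probability $\Omega(1)$.

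For (Z4) we first find $\omega n^r$ choices of $u$ for which the required atoms are present in $X$. For a move of the first kind these come from abundance. For a move of the second kind with $t=\gamma^A(\theta')$, they come from extendability of $X$ for $A$, applied to an octahedron rooted at $\psi\theta'$. For each choice, the required copies are put on the required slots with probability $\Omega(1)$. This proves the claim, and we fix such a $Z$.

\subsection{Restoring divisibility}

As functions of $\phi\in\Phi_q$, the vectors $\sh\rho^{A'}(\phi)$ and $\sh m(\phi|_B)$ are fixed integer combinations of vectors $\be_t\otimes\be_{\phi\theta}$ with $\theta\in\Sigma_{r-1}$. So they are the molecules of a system $\beta$ of uniformity $r-1$. As $\pi Z=X\in L_{\mc{K}}$, we have $\sh Z\in\sgen{\beta(\Phi)}$.

Round $\bar y$ to an integer vector $Y$ with $\|\sh\pl(Y-\bar y)\|_\infty=O(1)$. Then $\sh(Z-\pl Y)\in\sgen{\beta(\Phi)}$, and by (Z1) its entries are $O(cn/\omega)$. We apply Lemma \ref{sparse} to this vector and retain the part of the solution indexed by moves. This gives a list of signed moves $\epsilon_im_i(\psi_i)$, where the sets $\im\psi_i$ are $O(\omega^{7k-1})$-bounded, such that $Z+\sum_i\epsilon_im_i(\psi_i)$ has the same shadow as some element of $L$.

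These moves may not be available where they stand, so we relocate them. For any $u$ with all $\psi^S\in\Phi$, the vector $\sum_{S\sub B}(-1)^{|S|}m(\psi^S)$ has zero shadow. We replace each $\epsilon_im_i(\psi_i)$ by
\[ -\epsilon_i\sum_{S\ne\es}(-1)^{|S|}m_i(\psi_i^S), \]
choosing the maps $u$ by (Z4) and Lemma \ref{greedy}. All the resulting moves are on distinct $r$-sets, and each separately keeps $Z$ nonnegative. Adding them all to $Z$ gives a vector $Z^1\ge0$ such that $\pi Z^1$ is a splitting of $G$. By \eqref{null} we have $Z^1\in L$. Also, $Z^1-Z$ has entries $O(1)$ and is supported on an $O(\omega^{7k-2})$-bounded family $R$ of $r$-sets.

Next we dispose of the slots that occur in $Z^1$ but not in $Z$. For each copy of such a slot $(t,\psi)$, with $t\in T_B$ say, fix $A'$ with $t_{A'}(B)=t$. By (Z3), there are $\Omega(\omega n^{q-r})$ faces $\phi\supseteq\psi$ for which all other slots of $\rho^{A'}(\phi)$ occur in $Z$. By Lemma \ref{greedy} we can choose one for each copy, so that these other slots lie on distinct $r$-sets outside $R$. Subtract the chosen molecules from $Z^1$ to obtain $Z^2$.

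Then $0\le Z^2\in L$, and the support of $Z^2$ is contained in that of $Z$. Moreover, $Z^2-Z$ has entries $O(1)$ and is supported on an $O(\omega^{7k-3})$-bounded family $R'$ of $r$-sets. In any extension by $v=O(1)$ vertices, only $O(\omega^{7k-3}n^v)$ choices create a set of $R'$ containing one of these vertices. So by (Z3), $Z^2$ is $(\Omega(\omega),h)$-extendable. It remains to decompose $Z^2$.

\subsection{Restoring regularity}

Call $x=(A',\phi)$ \emph{available} if $\rho^{A'}(\phi)\le Z^2$. For available $x$ let $y^0_x=\bar y_x\prod_{\ell\in x}Z^2_\ell/\bar Z_\ell$, and otherwise let $y^0_x=0$. Each ratio here is $\Theta(1)$, since $Z^2_\ell\ge1$, $\bar Z_\ell\ge1/|\Sigma|$ and $Z^2_\ell-\bar Z_\ell=O(1)$. So all available $x$ have weight between $\Omega(\omega n^{r-q})$ and $O(\omega^{-1}n^{r-q})$. Replacing $Z$ by $Z^2$ alters $O(\omega^{7k-3}n^{q-r})$ terms in (Z2). Therefore
\[ J:=Z^2-\pl y^0\quad\text{satisfies}\quad\|J\|_\infty=O(\omega^{7k-4}). \]
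We will represent $J$ by small weights on available molecules.

As $Z^2\in L$, the vector $J$ is in the real span of the $\rho$-molecules. Lemma \ref{inverse}(i), applied to the system formed by their shadows, gives $y^1$ with $\sh\pl y^1=\sh J$ and $\|y^1\|_\infty=O(\omega^{6k-4}n^{r-q})$. By extendability of $Z^2$, for each $(A',\phi)$ there are $\Omega(\omega n^q)$ maps $u$ such that $(A',\phi')$ is available for every face $\phi'$ of $\phi*u$. Define $y^2$ from $y^1$ by replacing each $\be_{A'}\otimes\be_\phi$ with the average of $\be_{A'}\otimes(\phi*u)$ over these $u$. Any given $\phi'$ arises from $O(n^q)$ pairs $(\phi,u)$, so $\|y^2\|_\infty=O(\omega^{6k-5}n^{r-q})$. Now $J'=J-\pl y^2$ has zero shadow, has entries $O(\omega^{6k-5})$, and is supported on slots of $Z^2$.

We treat each type $t\in T_B$ separately. Fix $A'$ with $t_{A'}(B)=t$. Let $\Phi'$ consist of the $f\in\Phi$ for which all slots of $\rho^{A'}(f)$ occur in $Z^2$. This is an $(\Omega(\omega),h)$-extendable complex, and $(A',\phi)$ is available for every $\phi\in\Phi'_q$. The part of $J'$ of type $t$ is supported on $\Phi'_B$ and has zero shadow. The space of all such vectors is spanned by integer vectors, and by Theorem \ref{lattice} for the trivial group these are combinations of the $\rho^{A'}(\phi)$ with $\phi\in\Phi'_q$. So Lemma \ref{inverse}(i) applies in $\Phi'$, with $s=r$ and the single pattern $A'$. Summing over $t$, we obtain $y^3$ supported on available molecules, with $\pl y^3=J'$ and $\|y^3\|_\infty=O(\omega^{4k-5}n^{r-q})$.

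We have $\pl(y^0+y^2+y^3)=Z^2$ and $4k-5\ge3$. As $\omega$ is small, it follows that $Z^2$ is $(0,\Omega(\omega))$-regular. For large $C$, Theorem \ref{basic} gives a decomposition of $Z^2$. This completes the proof of Theorem \ref{main}. \qed

\section{Complete directed hypergraphs} \label{sec:complete}

\nib{Proof of Theorem \ref{complete}.}
Condition \eqref{cond} is independent of $x$, by the second kind of generator of $\Lambda_i$.

Suppose first that there is a decomposition, with $k_H$ copies of each $H$. For an injection $\psi:[r]\to[n]$, let $x^\psi_t$ be the number of copies whose restriction to $\im\psi$ is $\psi t$. Then $x^\psi$ is a tiling and $\sum_Hk_HN_H=\sum_\psi x^\psi$. Dividing by the number of injections gives a solution of \eqref{frac}. So every $H$ that is used, and every $x^\psi$, is useful. The function $e\mapsto x^{\iota_e}$ is the sum of $\widehat{H'}$ over the copies $H'$, so its ordered degrees lie in the groups $\Lambda_i$. It differs from $X^0$ at each $e$ by a difference of useful tilings. This proves \eqref{cond}.

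Conversely, suppose that \eqref{cond} holds. Each $N_H$ is invariant under relabelling by $S_r$. By averaging, we can therefore choose a solution $(p,w)$ of \eqref{frac} that is positive on all useful $H$ and useful tilings, with $w$ invariant under $S_r$. Write $\bar x$ for the common value of its two sides. Discard all $H$ that are not useful. The members of $T$ that arise from the remaining blocks are then exactly those with $\bar x_t>0$, and every useful tiling is supported on them.

Encode the problem as in section \ref{sec:theory}, with $\Sigma=S_q$ and $\Phi$ complete. Then $T_{[r]}$ is the set of remaining members of $T$. We identify $W\in\mb{Z}^{\At}$ with the function $e\mapsto(W_{\iota_et})_t$. Let $\mc{K}$ be the set of differences of useful tilings.

We claim that $W\in L_{\mc{K}}$ iff $W\sgen{S}\in\Lambda_{|S|}$ for all $|S|\le r$. To see this, apply Theorem \ref{lattice} via \eqref{embed}. Consider a flag $(o,f)$ on an $r$-set $B$, and let $\theta:[r]\to B$ be increasing for $o$. The coordinate of $W^\sharp$ at this flag and $t\in T_B$ is the coordinate of $W\sgen{\im f}$ at $\theta^{-1}(\Dom f)$ and $\theta^{-1}t$. So $W^\sharp$ consists of copies of the ordered degrees. In the same way, the generator for $H$ and a flag $(o,g)$ on $[q]$ consists of copies of $\widehat{\sigma H}\sgen{\sigma(\Dom g)}$, where $\sigma\in S_q$ is increasing for $o$. As $\mc{K}$ is invariant under $S_r$, the generators for trades give exactly the second kind of generator of $\Lambda_i$. This proves the claim, so $X^0\in L_{\mc{K}}$.

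Let $X$ be the splitting obtained by choosing a tiling from $w$ independently at each $r$-set. Then $X\in L_{\mc{K}}$, as $X-X^0$ is a sum of trades from $\mc{K}$. Each useful tiling occurs at any given labelled $r$-set with probability bounded away from zero. By concentration, for some constant $\omega>0$, whp $X$ is $(\omega,h)$-extendable and all trades in $\mc{K}$ are $\omega$-abundant. For regularity, let
\[ y_{H,\phi}=p_H\,\frac{(n-q)!}{(n-r)!}\prod_{a}\frac{X_a}{\mb{E}X_a}, \]
where the product is over the atoms of $\phi H$. The nonzero weights are $\Theta(n^{r-q})$. An atom $a=\psi t$ has $\mb{E}X_a=\bar x_t$, and lies in $\phi H$ for exactly $N_H(t)(n-r)!/(n-q)!$ injections $\phi$. By \eqref{frac} and concentration, whp the total weight on each atom $a$ is $(1\pm O(n^{-1/3}))X_a$. Thus Theorem \ref{main} applies with a small constant $\omega$, and gives the decomposition.

It remains to prove periodicity. The constant function $\bar x$ is a real combination of the functions $\widehat{\phi H}$ with $H$ useful, and $x-\bar x$ is a real combination of $\mc{K}$. So for $n\ge q$ every $X^0\sgen{S}$ with $|S|=i$ lies in the real span of $\Lambda_i$. Whether it lies in $\Lambda_i$ therefore depends only on its residue modulo some fixed integer $N$. Let $g_0,\dots,g_i$ be the sizes of the gaps that $S$ leaves in $[n]$, and let $k_0,\dots,k_i$ be those that $I$ leaves in $[r]$. Then $X^0\sgen{S}_I=x\prod_j\binom{g_j}{k_j}$, whose residue modulo $N$ depends only on the $g_j$ modulo $Nr!$. The $g_j$ range over all nonnegative integers with sum $n-i$. For large $n$, the set of their possible residue vectors depends only on $n$ modulo $Nr!$. \qed

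\medskip

\nib{Proof of Corollary \ref{cor}.}
Suppose that $\lambda KD^r_n$ is order-divisible by $H$. The vector $\sum_tN_H(t)\,t$ is nonzero and invariant under $S_r$. So some positive multiple $\bar x$ of $N_H$ satisfies $\sum_t\bar x_t\,t=\lambda KD^r_r$.

If $H$ is simple then $T$ is the set of single arcs on $[r]$. Thus $\bar x$ is the unique tiling, it is useful, and \eqref{cond} is exactly order-divisibility.

Now suppose that $\lambda$ is large. Order-divisibility for $|S|=r$ gives $x^*\in\mb{Z}^T$ with $\sum_tx^*_t\,t=\lambda KD^r_r$. Fix a basis $\kappa_1,\dots,\kappa_m$ for the group of integer relations among the members of $T$. We may assume $\bar x-x^*=\sum_j\alpha_j\kappa_j$ with all $|\alpha_j|\le1/2$. Every coordinate of $\bar x$ is $\Omega(\lambda)$, so all the vectors $x^*+\sum_j\epsilon_j\kappa_j$ with $\epsilon_j\in\{-1,0,1\}$ are tilings. They are all useful, as $\bar x$ is a convex combination of them with positive weights. Hence differences of useful tilings generate all relations. So $\Lambda_i$ is the full preimage, under $x\mapsto\sum_tx_t\,t$ in each coordinate, of the group in Definition \ref{def:ord}, and \eqref{cond} follows. \qed

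\section{Perspectives} \label{sec:end}

It would be useful to know for which blocks the unordered degree conditions already imply the ordered ones. By Theorem \ref{lattice} they do so when the group is trivial, and by Proposition \ref{parity} they need not do so for simple $3$-digraphs. We have not decided this for the tight cycles of \cite[Theorem 6.2]{K3}, or for the auxiliary digraphs in later applications of \cite[Theorem 7.4]{K3}, such as \cite{LPS}. Our example does not contradict those conclusions, and order-divisibility is the condition that remains to be checked in them.

Example \ref{five} shows that a relation among atoms cannot be counted in the lattice if it is never available, and Theorem \ref{main} shows that it can be if it is abundant. Complete hosts need nothing between these extremes. For general hosts, the case in which a trade is available only on a sparse or irregular family of $r$-sets remains open.

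\end{document}
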